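\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\open}{\mathtt{open}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\eps}{\varepsilon}

\title{Two Snapshots Suffice: A Short Proof of an\\ LMP Approximation Below 2 for Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Uncapacitated Facility Location (UFL) asks for a set $S$ of facilities in a metric space that minimizes the opening cost $\open(S)$ plus the total distance $d(S)$ from the clients to $S$. A Lagrangian Multiplier Preserving (LMP) $\rho$ approximation must achieve $\open(S)+d(S)\le \open(S^*)+\rho\, d(S^*)$ against every solution $S^*$. The greedy algorithm of Jain, Mahdian, and Saberi [STOC'02] has $\rho=2$. Cohen-Addad, Grandoni, Lee, and Schwiegelshohn [SODA'23] proved that $\rho=2-2.25\cdot 10^{-7}$ is achievable in polynomial time for arbitrary opening costs. Their proof is long, and later proofs with better constants rely on factor-revealing programs or on iterative LP rounding.

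We give a self-contained proof of about two pages, with $\rho=1.9972$. The algorithm is one run of the greedy algorithm with discounted offers. The analysis inspects the offers made to a facility at just two moments, one client at a time. The gain over $2$ is the gap between the arithmetic and the harmonic mean of two numbers.
\end{abstract}

\section{Introduction}

An instance of Uncapacitated Facility Location (UFL) consists of clients $C$, facilities $F$, a metric $\dist$ on $C\cup F$, and a cost $\open(f)\ge 0$ for each $f\in F$. A solution is a nonempty set $S\subseteq F$. It pays the opening cost $\open(S):=\sum_{f\in S}\open(f)$ and the connection cost $d(S):=\sum_{j\in C}\dist(j,S)$. In the $k$-Median problem facilities are free, but at most $k$ of them may be used.

Jain and Vazirani~\cite{JV01} linked the two problems through \emph{Lagrangian Multiplier Preserving} (LMP) algorithms. An algorithm for UFL is an LMP $\rho$ approximation if its output $S$ satisfies
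\[
\open(S)+d(S)\le \open(S^*)+\rho\cdot d(S^*)\qquad\text{for every solution } S^*.
\]
They obtained $\rho=3$. The greedy algorithm of Jain, Mahdian, and Saberi~\cite{JMS02,JMM03}, henceforth JMS, achieves $\rho=2$, and the known hardness bound is $1+2/e$~\cite{JMS02}.

The factor $2$ stood for twenty years, until Cohen-Addad, Grandoni, Lee, and Schwiegelshohn~\cite{CGLS23} obtained $2-\eta$ with $\eta\ge 2.25\cdot 10^{-7}$. They improve the JMS solution by a local search whose moves themselves call JMS. Their analysis combines a refined factor-revealing LP, a partial matching between the computed and the optimal facilities, two randomized deletion arguments, and a binary search over scalings of the opening costs.

Better constants are now known by two other routes. Buhai et al.~\cite{BCF26} change the offers in JMS and obtain $1.9499$ by bounding a nonlinear factor-revealing program. OpenAI~\cite{OAI26} reaches $1+2/e+\eps$ through the iterative LP rounding of Byrka et al.~\cite{BGH26a}, using a new potential function and an analytic comparison inequality. Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM26} give a simpler rounding for UFL that rests on the same inequality.

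\subsection{Our Results}

The factor $2$ of JMS can be proved in a few lines, whereas each of the above routes past $2$ takes substantial work. This suggests the following question.

\begin{question}
Does some LMP factor below $2$ have a proof nearly as short as that of the factor $2$?
\end{question}

We give such a proof. It establishes the main theorem of~\cite{CGLS23} in full, with $\eta=0.0028$.

\begin{theorem}\label{thr:main}
There is a deterministic polynomial-time LMP $1.9972$ approximation for UFL with arbitrary opening costs.
\end{theorem}

The algorithm is a single greedy pass. For each facility $f$ we single out two moments of its execution, called \emph{snapshots}. We show that the total expense of any client $j$ is at most $1.9972\cdot \dist(j,f)$ plus the average of its two offers to $f$. Since the offers to $f$ never add up to more than $\open(f)$, the theorem follows by summation. The inequality for one client has three cases, each settled by the triangle inequality. The proof uses no local search, factor-revealing program, LP rounding or computer calculation, and it invokes no earlier result.

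Our constant is weaker than those of~\cite{BCF26,OAI26,HMM26}; the contribution is the proof. The constant is nevertheless good enough to recover the $2.67059$ approximation for $k$-Median of~\cite{CGLS23}, which there needs a separate analysis and the numerical solution of LPs.

\subsection{Related Work}

\paragraph{Facility Location.}
Most ingredients of our algorithm have appeared before. Byrka et al.~\cite{BPR17} considered JMS with scaled distances, in a variant that turned out not to beat $2$. Charikar et al.~\cite{CCG25} used discounted offers for $k$-Means. They also treat clients that have paid for a facility differently from clients that have merely reached one, a distinction that goes back to~\cite{JV01}.

The closest work is that of Buhai et al.~\cite{BCF26}. They showed that discounted offers beat $2$ for UFL, considered convex piecewise-linear offers, and pointed out that a client should be charged its actual expense rather than its dual variable. We use all three ideas. Our algorithm differs from theirs in the rule for inactive clients: such a client keeps its old offers until it first pays, and then makes undiscounted JMS offers. This rule and the shape of the discount are chosen to enable the two-snapshot analysis, which to our knowledge is new.

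\paragraph{$k$-Median.}
LMP algorithms were long turned into $k$-Median algorithms by rounding bipoint solutions~\cite{JV01,LS16,BPR17}, at the loss of a constant factor. This loss was avoided in~\cite{CGL25,BGH26a}, which give a $2+\eps$ approximation. Factors below $2$ followed in~\cite{BCF26,BGH26b,OAI26}, the last of these being the optimal $1+2/e+\eps$.

\subsection{Preliminaries}
\label{subsec:prelim}

We assume that $C$ and $F$ are nonempty and that the input is rational. We write $z^+:=\max\{z,0\}$ and set $\dist(\cdot,\emptyset):=\infty$.

\paragraph{The JMS algorithm.}
This paragraph serves only as motivation. In JMS a clock $t$ runs from $0$ while the set $S$ of open facilities grows. Client $j$ is active until the first time $\alpha_j$ at which $\dist(j,S)\le t$. It offers $(t-\dist(j,f))^+$ to a closed facility $f$ while active, and $(\dist(j,S)-\dist(j,f))^+$ afterwards. A facility opens when its offers cover its cost.

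One snapshot explains the factor $2$. Fix $f$, let $\tau$ be the first time $t$ with $\dist(f,S)\le t$, and consider the state just before the openings at time $\tau$. Let $j$ be at distance $d$ from $f$. If $j$ is active, it offers at least $\tau-d$, and $\alpha_j\le\tau+d$. Otherwise $\dist(j,S)\ge\tau-d$, so it offers at least $\tau-2d$, and $\alpha_j\le\tau$. In both cases the offer is at least $\alpha_j-2d$. Hence $\sum_j(\alpha_j-2\,\dist(j,f))^+\le\open(f)$. As the $\alpha_j$ pay for the solution, this gives the LMP factor $2$.

\paragraph{Organization.}
Section~\ref{sec:algorithm} presents the algorithm and two basic properties. Section~\ref{sec:snapshots} proves Theorem~\ref{thr:main}. Section~\ref{sec:kmedian} records the consequence for $k$-Median.

\section{A Greedy Algorithm with Discounted Offers}
\label{sec:algorithm}

For a budget $b\ge0$ and a distance $x\ge0$, define the discounted offer
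\[
g(b,x):=\max\{\theta b-x,\;\; b-1.7x,\;\; 0\},\qquad\text{where }\theta:=0.819 .
\]
The algorithm starts with $S=\emptyset$ and raises a clock $t$ continuously from $0$, under the following rules.
\begin{enumerate}
\item A client $j$ is \emph{active} as long as $\dist(j,S)>t$. Its \emph{budget} $b_j$ equals $t$ while it is active, and is frozen afterwards.
\item A client is \emph{committed} once it has made a positive payment. The \emph{offer} of $j$ to a closed facility $f$ is
\[
\begin{cases}
g(b_j,\dist(j,f)) & \text{if $j$ is not committed,}\\
(\dist(j,S)-\dist(j,f))^+ & \text{if $j$ is committed.}
\end{cases}
\]
\item As soon as the offers to a closed facility $f$ add up to $\open(f)$, every client pays its offer and $f$ joins $S$. Facilities are opened one at a time, with ties broken by index, and all offers are updated after each opening.
\end{enumerate}
When no client is active, the algorithm returns $S$.

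Let $\alpha_j$ be the final budget of $j$, so that its budget at time $t$ is $\min\{\alpha_j,t\}$. Since $1/1.7<\theta$, the offer $g(b,x)$ is positive only if $x<\theta b$. A client is therefore inactive after its first positive payment. If that payment is made at time $t$, then right after it
\begin{equation}\label{eq:commit}
b_j=\alpha_j\le t\qquad\text{and}\qquad \dist(j,S)<\theta\alpha_j .
\end{equation}

\begin{lemma}\label{lem:offers}
At every moment, the offers to a closed facility $f$ add up to at most $\open(f)$.
\end{lemma}
\begin{proof}
Offers start at $0$ and vary continuously between openings, and the clock does not advance while a closed facility is fully paid for. So it suffices to check that an opening raises no offer. This is clear for clients that were already committed and for clients that stay uncommitted. If $j$ becomes committed, then by~\eqref{eq:commit} its new offer to $f$ is at most $(\theta\alpha_j-\dist(j,f))^+\le g(\alpha_j,\dist(j,f))$.
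\end{proof}

The \emph{expense} $\beta_j$ of client $j$ is the sum of its payments and its final distance to $S$. The payments cover the opening costs exactly, so
\begin{equation}\label{eq:total}
\open(S)+d(S)=\sum_{j\in C}\beta_j .
\end{equation}

\begin{lemma}\label{lem:expense}
Every client has $\beta_j\le\alpha_j$. If the first positive payment of $j$ goes to a facility at distance at least $0.26\,\alpha_j$, then $\beta_j\le\theta\alpha_j$.
\end{lemma}
\begin{proof}
If $j$ never commits, then $\beta_j=\dist(j,S)\le\alpha_j$. Otherwise, let its first positive payment go to a facility at distance $x$. Each later payment equals the resulting decrease of $\dist(j,S)$. Hence
\[
\beta_j\le g(\alpha_j,x)+x=\max\{\theta\alpha_j,\;\alpha_j-0.7x\}.
\]
Both claims follow, because $1-0.7\cdot0.26=0.818<\theta$.
\end{proof}

\paragraph{Running time.}
There are at most $|C|+|F|$ events at which a client becomes inactive or a facility opens. While some client is active another event must occur, since its budget and its offers grow without bound. Between events, the total offer to a facility is a piecewise-linear function of $t$ with $O(|C|)$ pieces, so the next event is found with polynomially many arithmetic operations. Each new event time is an input distance or solves an equation $mt=z$. Here $m\le1000|C|$ is a positive integer, and $z$ is an integer combination of input numbers and earlier event times. The common denominator thus grows by a factor of at most $1000|C|$ per event, and all numbers have polynomial length.

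\section{A Snapshot-Based Bound}
\label{sec:snapshots}

Fix any facility $f\in F$. In this section we bound the expense of each client in terms of its offers to $f$.

\paragraph{The two snapshots.}
Let $S_t$ be the set of facilities opened at times up to and including $t$. For the analysis we let the clock run on after termination, with the final state unchanged. Put $q:=7/8$ and
\[
t_i:=\min\{t\ge0:\ \dist(f,S_t)\le q^i\,t\},\qquad i\in\{1,2\}.
\]
The minimum exists because $\dist(f,S_t)$ is a nonincreasing, right-continuous step function of $t$ that is eventually finite. \emph{Snapshot $i$} is the state of the algorithm when the clock reaches $t_i$, before any opening at that time. Facility $f$ is closed in snapshot $i$, since opening it at a time $t<t_i$ would give $\dist(f,S_t)=0\le q^it$. Let $o_i(j)$ be the offer of client $j$ to $f$ in snapshot $i$.

\paragraph{High-level overview.}
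Suppose that we take a single snapshot, at the first time that $\dist(f,S_t)\le ct$, and repeat the argument of Section~\ref{subsec:prelim}. An active client at distance $d$ offers at least $\frac{\theta}{c}(\alpha_j-d)-d$ and spends at most $\alpha_j$. A committed client offers at least $c\alpha_j-2d$ and, apart from an easy case, spends at most $\theta\alpha_j$. For $c=\theta$ both bounds give the factor $2$, and moving $c$ helps one kind of client at the cost of the other.

However, the first bound is linear in $1/c$, while the second is linear in $c$. Averaging over two values of $c$ improves both, provided that $\theta$ lies strictly between their harmonic mean $H$ and their arithmetic mean $A$. For the values $q$ and $q^2$ we have
\begin{equation}\label{eq:means}
H=\frac{2}{q^{-1}+q^{-2}}=\frac{49}{60},\qquad
A=\frac{q+q^2}{2}=\frac{105}{128},\qquad
\frac{H}{\theta}=\frac{350}{351}<0.9972,\qquad
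\frac{\theta}{A}=0.9984 .
\end{equation}
The piece $b-1.7x$ of $g$ takes care of the remaining clients, namely those that are inactive but uncommitted, or that change status between the snapshots.

\begin{lemma}\label{lem:main}
Every client $j$ satisfies $\;\beta_j\le\frac12\big(o_1(j)+o_2(j)\big)+1.9972\cdot\dist(j,f)$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Offers are nonnegative, so Lemmas~\ref{lem:main} and~\ref{lem:offers} give, for every $f\in F$,
\begin{equation}\label{eq:dual}
\sum_{j\in C}\big(\beta_j-1.9972\cdot\dist(j,f)\big)^+\le\frac12\sum_{j\in C}o_1(j)+\frac12\sum_{j\in C}o_2(j)\le\open(f).
\end{equation}
Given a solution $S^*$, sum~\eqref{eq:dual} over $f\in S^*$, and keep for each client only the term of its closest facility in $S^*$. This yields $\sum_j\beta_j-1.9972\,d(S^*)\le\open(S^*)$, which by~\eqref{eq:total} is the claim.
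\end{proof}

\begin{remark}
The guarantee also holds against any solution of the standard LP relaxation, that is, any $(x,y)$ with $\sum_f x_{jf}=1$ and $0\le x_{jf}\le y_f$. Multiplying~\eqref{eq:dual} by $y_f$ and summing over $f$ gives $\open(S)+d(S)\le\sum_f y_f\,\open(f)+1.9972\sum_{j,f}x_{jf}\,\dist(j,f)$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix $j$ and abbreviate $\alpha:=\alpha_j$, $\beta:=\beta_j$, $d:=\dist(j,f)$, $o_i:=o_i(j)$, and $o:=(o_1+o_2)/2\ge0$. The definition of $t_i$ has three consequences.
\begin{itemize}
\item[(a)] \emph{We have $qt_2\le t_1\le t_2$.} The second inequality holds because $q^2<q$. The first holds because $\dist(f,S_{t_1/q})\le\dist(f,S_{t_1})\le qt_1=q^2(t_1/q)$.
\item[(b)] \emph{If $\alpha>t_i$, then $\alpha\le q^it_i+d$.} Indeed, for all $t\in[t_i,\alpha)$ the client is active, so $t<\dist(j,S_t)\le d+\dist(f,S_{t_i})\le d+q^it_i$.
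\item[(c)] \emph{If $j$ is committed in snapshot $i$, then every facility open in that snapshot is at distance at least $q^i\alpha-d$ from $j$.} Such a facility belongs to $S_t$ for all $t<t_i$ close enough to $t_i$. By the minimality of $t_i$, its distance from $f$ is at least $q^it_i$. Moreover $t_i\ge\alpha$ by~\eqref{eq:commit}, and the triangle inequality gives the claim.
\end{itemize}

\paragraph{Case 1: $\alpha>t_2$.}
In each snapshot $i$ the client is uncommitted and has budget $t_i$. By (b),
\[
o_i\ge\theta t_i-d\ge\theta q^{-i}(\alpha-d)-d .
\]
Averaging gives $o\ge\frac{\theta}{H}(\alpha-d)-d$. By Lemma~\ref{lem:expense} and~\eqref{eq:means},
\[
\beta\le\alpha\le d+\frac{H}{\theta}(o+d)\le o+1.9972\,d .
\]

\paragraph{Case 2: $\alpha\le t_2$ and $j$ is not committed in snapshot 2.}
The client is then uncommitted in both snapshots, so
\[
o_2\ge\alpha-1.7d\qquad\text{and}\qquad o_1\ge\min\{\alpha,t_1\}-1.7d .
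\]
If $\alpha>t_1$, we add $q\alpha\le t_1$ from (a) to $\alpha\le qt_1+d$ from (b), and obtain $t_1\ge\alpha-\frac{d}{1+q}=\alpha-\frac{8}{15}d$. Thus $\min\{\alpha,t_1\}\ge\alpha-\frac{8}{15}d$ whether or not $\alpha>t_1$. Averaging gives
\[
\beta\le\alpha\le o+\Big(1.7+\frac{4}{15}\Big)d\le o+1.97\,d .
\]

\paragraph{Case 3: $\alpha\le t_2$ and $j$ is committed in snapshot 2.}
If $d\ge0.505\,\alpha$, then $\beta\le\alpha\le1.99\,d$ and we are done. Otherwise, by (c), the first positive payment of $j$ went to a facility at distance at least $(\frac{49}{64}-0.505)\alpha\ge0.26\,\alpha$. Hence $\beta\le\theta\alpha$ by Lemma~\ref{lem:expense}. We claim that
\[
o_i\ge q^i\alpha-2d\qquad\text{for } i\in\{1,2\}.
\]
If $j$ is committed in snapshot $i$, this follows from (c). If not, then $i=1$. By (a) the budget of $j$ in that snapshot is $\min\{\alpha,t_1\}\ge q\alpha$, so $o_1\ge q\alpha-1.7d$, and the claim holds again. Averaging gives $o\ge A\alpha-2d$, and by~\eqref{eq:means},
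\[
\beta\le\theta\alpha\le\frac{\theta}{A}(o+2d)\le o+1.9968\,d .
\]
This completes the proof of Lemma~\ref{lem:main}, and hence of Theorem~\ref{thr:main}.\qed

\section{An Application to $k$-Median}
\label{sec:kmedian}

Consider a $k$-Median instance with optimal cost $\opt$. A \emph{bipoint solution} consists of solutions $S_1,S_2$ and a weight $a\in[0,1]$ with $a|S_1|+(1-a)|S_2|=k$. Its cost is $a\,d(S_1)+(1-a)\,d(S_2)$. The following three known steps take polynomial time for every fixed $\eps>0$.
\begin{enumerate}
\item Given an LMP $\rho$ approximation for UFL, binary search over a uniform opening cost finds a bipoint solution of cost at most $(\rho+\eps)\opt$~\cite{JV01}.
\item A bipoint solution can be randomly rounded to $k+O_\eps(1)$ facilities, with expected connection cost at most $1.3371+\eps$ times its cost~\cite{BPR17}.
\item A $\gamma$ approximation that opens $k+O(1)$ facilities can be converted into a $\gamma+\eps$ approximation that opens at most $k$~\cite{LS16}.
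\end{enumerate}
Since $1.9972\cdot1.3371<2.6705$, applying them to Theorem~\ref{thr:main} with small $\eps$ recovers the $k$-Median result of~\cite{CGLS23}.

\begin{corollary}
There is a randomized polynomial-time $2.6705$ approximation for $k$-Median.
\end{corollary}

\begin{thebibliography}{BGH$^+$26b}

\bibitem[BCF$^+$26]{BCF26}
R.-D. Buhai, V. Cohen-Addad, H. Fleischmann, A. Gupta, A. Jub\'es Monforte, M.~R. Pittu, M. Stouras, O. Svensson, and L. Vogl.
A better-than-2 approximation for $k$-median, Part I: The power of general bids.
arXiv:2610.18144, 2026. See also Part II: Stable instances, arXiv:2610.17172.

\bibitem[BGH$^+$26a]{BGH26a}
J. Byrka, Y. Guo, Y. Hu, S. Li, C. Wan, and Z. Wang.
$k$-Clustering via iterative randomized rounding.
Preprint, 2026.

\bibitem[BGH$^+$26b]{BGH26b}
J. Byrka, Y. Guo, Y.~S. Hu, S. Li, Y. Shin, P. Vajanopath, C. Wan, and Z. Wang.
Iterative randomized rounding for $k$-median in general and Euclidean metrics.
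arXiv:2610.31229, 2026.

\bibitem[BPR$^+$17]{BPR17}
J. Byrka, T. Pensyl, B. Rybicki, A. Srinivasan, and K. Trinh.
An improved approximation for $k$-median and positive correlation in budgeted optimization.
\emph{ACM Transactions on Algorithms}, 13(2), 2017. For JMS with scaling, see Appendix H of arXiv:1406.2951.

\bibitem[CCG$^+$25]{CCG25}
M. Charikar, V. Cohen-Addad, R. Gao, F. Grandoni, E. Lee, and E. van Wijland.
An improved greedy approximation for (metric) $k$-means.
In \emph{FOCS}, 2025. arXiv:2605.29165.

\bibitem[CGL$^+$25]{CGL25}
V. Cohen-Addad, F. Grandoni, E. Lee, C. Schwiegelshohn, and O. Svensson.
A $(2+\eps)$-approximation algorithm for metric $k$-median.
In \emph{STOC}, pages 615--624, 2025.

\bibitem[CGLS23]{CGLS23}
V. Cohen-Addad, F. Grandoni, E. Lee, and C. Schwiegelshohn.
Breaching the 2 LMP approximation barrier for facility location with applications to $k$-median.
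In \emph{SODA}, 2023. arXiv:2207.05150.

\bibitem[HMM26]{HMM26}
M. Hajiaghayi, M. Mahdian, and V. Mirrokni.
Metric facility location at the approximation threshold.
arXiv:2611.35229, 2026.

\bibitem[JMM$^+$03]{JMM03}
K. Jain, M. Mahdian, E. Markakis, A. Saberi, and V.~V. Vazirani.
Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP.
\emph{Journal of the ACM}, 50(6):795--824, 2003.

\bibitem[JMS02]{JMS02}
K. Jain, M. Mahdian, and A. Saberi.
A new greedy approach for facility location problems.
In \emph{STOC}, pages 731--740, 2002.

\bibitem[JV01]{JV01}
K. Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM}, 48(2):274--296, 2001.

\bibitem[LS16]{LS16}
S. Li and O. Svensson.
Approximating $k$-median via pseudo-approximation.
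\emph{SIAM Journal on Computing}, 45(2):530--547, 2016.

\bibitem[Ope26]{OAI26}
OpenAI.
The approximation threshold for metric $k$-median.
Preprint, \url{https://github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
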